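\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}

\title{Optimal functional inequalities under the stochastic covering property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hermon and Salez proved that every $k$-homogeneous measure on $\{0,1\}^n$ with the stochastic covering property admits a normalized local Markov chain whose Poincar\'e and modified log-Sobolev constants are at least $1/(2k)$, the bound being $1/n$ without homogeneity. We sharpen both estimates. First, the optimal modified log-Sobolev constant over the homogeneous class is exactly $1/\min(k,n-k)$. It is achieved by a chain, not necessarily reversible, in which all particles obey the same speed limit. Second, we determine the best Poincar\'e constant of a reversible local chain for \emph{each individual} measure, homogeneous or not: up to a universal factor, it is $1/(1+\sum_i\Var(X_i))$. We also replace the dimension $n$ in the inhomogeneous entropy bound by $D\log(en/D)$, where $D$ is at most the diameter of the support.
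\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Decay of variance and entropy}

Let $\pi$ be a fully supported probability measure on a finite set $\Omega$, and let $Q$ be a Markov generator on $\Omega$ with $\pi Q=0$. We assume reversibility only when we say so. Write
\[
\cE_Q(f,g):=-\EE_\pi[fQg],\qquad \ent_\pi(f):=\EE_\pi[f\log f]-\EE_\pi[f]\log\EE_\pi[f].
\]
The \emph{Poincar\'e constant} $\lambda(Q)$ and the \emph{modified log-Sobolev constant} $\alpha(Q)$ are the best constants in the inequalities
\[
\cE_Q(f,f)\ge\lambda\,\Var_\pi(f),\qquad \cE_Q(f,\log f)\ge\alpha\,\ent_\pi(f),\qquad\qquad f\colon\Omega\to(0,\infty).
\]
Their dynamical meaning does not depend on reversibility. If $f_t$ is the density of the chain at time $t$ with respect to $\pi$, then the derivatives of $\Var_\pi(f_t)$ and $\ent_\pi(f_t)$ are $-2\cE_Q(f_t,f_t)$ and $-\cE_Q(f_t,\log f_t)$. In particular, Pinsker's inequality gives
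\begin{equation}\label{mixing}
2\,\big\|e^{tQ}(x,\cdot)-\pi\big\|_{\textsc{tv}}^2\ \le\ e^{-\alpha(Q)t}\log\frac1{\pi(x)}.
\end{equation}
See \cite{BT} for background. Both constants scale linearly with $Q$, so they must be compared with the maximal jump rate $\Delta(Q):=\max_x|Q(x,x)|$. We call $Q$ \emph{normalized} if $\Delta(Q)\le1$.

This paper is about how large $\lambda(Q)$ and $\alpha(Q)$ can be made when $\pi$ is a negatively dependent measure on the boolean lattice and $Q$ is normalized and local. For $\lambda$, this is an instance of the \emph{fastest mixing Markov chain} problem of Boyd, Diaconis \& Xiao \cite{BDX}.

\subsection{Stochastic covering and local walks}

From now on, $X=(X_1,\dots,X_n)$ has law $\pi$ on $\{0,1\}^n$, and $\Omega$ is the support of $\pi$. In the statements of the introduction we assume $|\Omega|\ge2$. We identify a vector with the set of its non-zero coordinates, which we call \emph{particles}, and we write $|x-y|$ for the Hamming distance and $p_i:=\EE_\pi[X_i]$. The measure is \emph{$k$-homogeneous} if every $x\in\Omega$ has $k$ particles.

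Write $x\triangleright y$ if $x\supseteq y$ and $|x-y|\le1$. Following Pemantle \& Peres \cite{PP}, we say that $\pi$ has the \emph{stochastic covering property} (\textbf{SCP}) if the following holds for all $S\subseteq[n]$ and all values $u\triangleright v$ of $X_S$ that have positive probability: the conditional laws of $X_{S^c}$ given $X_S=v$ and given $X_S=u$ admit a coupling $(Y,Z)$ with $Y\triangleright Z$. This property is preserved by conditioning on coordinates and by exchanging zeros and ones. It holds for all strongly Rayleigh measures \cite{BBL,PP}, hence for determinantal measures and random spanning trees, and for uniform bases of balanced matroids \cite{FM}.

Write $x\sim y$ if $y$ is obtained from $x$ by adding or deleting one particle (a \emph{flip}) or by moving one particle (a \emph{swap}). A \emph{local walk for $\pi$} is a Markov generator $Q$ on $\Omega$ such that $\pi Q=0$ and such that $Q(x,y)>0$ implies $x\sim y$. The reversible local walks are the \emph{flip-swap walks} of \cite{HS}.

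For our first result it suffices to condition on the presence of particles, as in \cite[Definition 3.1]{KKS}. We say that a homogeneous measure has the \emph{one-sided} \textbf{SCP} if, for all $I\subseteq[n]$ and $i\notin I$, the two laws
\begin{equation}\label{onesided}
\pi(\,\cdot\mid I\subseteq X,\ i\in X)\qquad\text{and}\qquad\pi(\,\cdot\mid I\subseteq X,\ i\notin X)
\end{equation}
admit a coupling supported on $\{x\sim y\}$ whenever both are defined. For homogeneous measures this follows from the \textbf{SCP} with $S=I\cup\{i\}$, and it is strictly weaker (Remark \ref{rk:example}).

\subsection{Results and discussion}

The result that we improve is the following.

\begin{theorem}[Hermon \& Salez {\cite[Theorem 2]{HS}}]\label{th:HS}
A $k$-homogeneous measure with the \textbf{SCP} admits a normalized reversible local walk with $\lambda(Q),\alpha(Q)\ge\frac1{2k}$. Without homogeneity, the same holds with $\frac1n$ in place of $\frac1{2k}$.
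\end{theorem}

Shortly afterwards, building on \cite{ALOV}, Cryan, Guo \& Mousa \cite{CGM} obtained the constant $\frac1k$ for the down-up walk of a homogeneous \emph{strongly log-concave} measure. They also showed that strong log-concavity and the \textbf{SCP} are incomparable. For the \textbf{SCP}, we know of no improvement on Theorem \ref{th:HS}. Our first result shows that the factor $2$ disappears once the walk is allowed to be non-reversible.

\begin{theorem}[Entropy decay with unit-rate particles]\label{th:MLSI}
Let $\pi$ be $k$-homogeneous with the one-sided \textbf{SCP}. There is a local walk $Q$ for $\pi$ with $\alpha(Q)\ge1$ and $\lambda(Q)\ge\frac12$ in which every particle jumps at rate at most one:
\begin{equation}\label{unit}
\sum_{y\not\ni i}Q(x,y)\ \le\ 1\qquad\qquad(x\in\Omega,\ i\in x).
\end{equation}
In particular, $Q/k$ is normalized and $\alpha(Q/k)\ge\frac1k$.
\end{theorem}

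By (\ref{mixing}), this halves the mixing-time bound that Theorem \ref{th:HS} provides. It also contains the homogeneous case of Theorem \ref{th:HS}, under a weaker hypothesis. Indeed, if $Q^*$ is the time reversal of $Q$, then $(Q+Q^*)/(2k)$ is reversible and normalized, and both its constants are at least $\frac1{2k}$ because $\cE_{Q^*}(f,f)=\cE_Q(f,f)$ and $\cE_{Q^*}(f,\log f)\ge0$. Applied to particles or to holes, Theorem \ref{th:MLSI} is optimal for every pair $(k,n)$.

\begin{corollary}[The exact constant]\label{co:exact}
For all $1\le k\le n-1$,
\[
\inf_\pi\ \sup_Q\ \alpha(Q)\ =\ \frac1{\min(k,n-k)},
\]
where $\pi$ ranges over the $k$-homogeneous measures on $\{0,1\}^n$ with the \textbf{SCP}, and $Q$ over the normalized local walks for $\pi$.
\end{corollary}

For the Poincar\'e constant we can go beyond the worst case, while keeping reversibility and dropping homogeneity. The relevant parameter turns out to be the \emph{total variance}
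\[
V(\pi)\ :=\ \sum_{i=1}^np_i(1-p_i).
\]

\begin{theorem}[The fastest local walk, measure by measure]\label{th:PI}
Every measure $\pi$ with the \textbf{SCP} admits a normalized reversible local walk $Q$ such that
\[
\lambda(Q)\ \ge\ \frac{10^{-6}}{1+V(\pi)}.
\]
Conversely, every normalized local walk for $\pi$ satisfies $\lambda(Q)\le\frac{3}{1+V(\pi)}$.
\end{theorem}

We have not tried to optimize the numerical constant. One always has $V(\pi)\le n/4$, and $V(\pi)\le k(n-k)/n$ in the homogeneous case, but $V(\pi)$ may stay bounded while $k$ and $n-k$ both diverge. For a determinantal measure with kernel $K$, the optimal relaxation time is thus of order $1+\sum_iK_{ii}(1-K_{ii})$. To our knowledge, Theorem \ref{th:PI} is new even in that case.

The total variance cannot govern the entropy in the same way: the extremal measures in Corollary \ref{co:exact} have $V(\pi)\to0$. A worst-case counterpart of it does, up to a logarithm. Set
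\begin{equation}\label{def:d}
d(x):=\EE_\pi|X-x|=\sum_{i=1}^n|x_i-p_i|,\qquad\qquad D:=\max_{x\in\Omega}d(x).
\end{equation}
Then $\EE_\pi[d]=2V(\pi)$, and $D$ is at most the Hamming diameter of $\Omega$.

\begin{theorem}[Inhomogeneous measures]\label{th:diam}
Every measure with the \textbf{SCP} admits a normalized reversible local walk with
\[
\alpha(Q)\ \ge\ \frac1{D\log(en/D)}.
\]
\end{theorem}

The denominator never exceeds $n$, and it is $O(k\log(en/k))$ when all configurations have at most $k$ particles. The walk here is the one constructed in \cite{HS}; only the estimate of its jump rates is new.

\begin{remark}[Related work and methods]
The use of covering couplings together with Jensen's inequality comes from \cite{HS}, and belongs to the martingale method of Lu \& Yau \cite{LY}. Splitting the entropy according to one random particle is the inductive scheme of \cite{CGM}, and the convex functionals of Section \ref{sec:circ} are classical, see \cite{Chafai}. The new point in Theorem \ref{th:MLSI} is that the covering couplings, used in one direction only, already form a stationary flow. For strongly log-concave measures, which include the homogeneous strongly Rayleigh ones, its conclusion was known from \cite{CGM}, with a reversible walk; see \cite{Ercan} for recent work on that class. Theorem \ref{th:PI} rests on a weighted martingale estimate, followed by a Hardy-type inequality in the spirit of the Lyapunov-function method \cite{BBCG}.
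\end{remark}

\begin{remark}[What is not proved]
We do not know whether the constant $\frac1k$ in Theorem \ref{th:MLSI} can always be achieved by a reversible walk, nor whether the logarithm in Theorem \ref{th:diam} can be removed. The bound (\ref{unit}) controls the rate at which a site is emptied, but not the rate at which it is filled, so it does not give the stability condition of Adamczak \& Polaczyk \cite{AP}. Finally, as in Theorem \ref{th:HS}, our walks are built from abstract couplings, and we make no claim about the cost of simulating them.
\end{remark}

\section{Proofs}

If $0<p_i<1$, the \textbf{SCP} with $S=\{i\}$, or (\ref{onesided}) with $I=\emptyset$, provides a coupling $\kappa_i(x,y)$ of $\pi(\cdot\mid X_i=1)$ and $\pi(\cdot\mid X_i=0)$ that is supported on $\{x\sim y\}$. We set
\[
J_i(x,y):=p_i(1-p_i)\,\kappa_i(x,y),
\]
and $J_i:=0$ if $p_i\in\{0,1\}$. In all cases, for $x\in\Omega$,
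\begin{equation}\label{marginals}
\sum_yJ_i(x,y)=\pi(x)\,x_i(1-p_i),\qquad\qquad\sum_yJ_i(y,x)=\pi(x)\,(1-x_i)p_i.
\end{equation}
The sum of these two quantities is $\pi(x)|x_i-p_i|$, and their difference is $\pi(x)(x_i-p_i)$. Hence, for every $h\colon\Omega\to\R$,
\begin{equation}\label{cov}
\Cov_\pi(h,X_i)=\sum_{x,y}J_i(x,y)\big(h(x)-h(y)\big).
\end{equation}

\subsection{A circulation lemma}\label{sec:circ}

To treat variance and entropy together, let $\Phi(u)$ be either $u^2$ or $u\log u$, and define
\[
B(u,v):=\Phi(u)-\Phi(v)-\Phi'(v)(u-v),\qquad\qquad\cR_\pi(f):=\EE_\pi[\Phi(f)]-\Phi(\EE_\pi[f]).
\]
Thus $B(u,v)$ is $(u-v)^2$ or $u\log\frac uv-u+v$. In both cases $B$ is non-negative, vanishes on the diagonal, and is jointly convex on $(0,\infty)^2$. For every probability measure $\rho$ and every $m>0$,
\begin{equation}\label{pythagoras}
\EE_\rho[B(f,m)]=\cR_\rho(f)+B(\EE_\rho[f],m).
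\end{equation}

A \emph{circulation} is a function $J\colon\Omega^2\to[0,\infty)$ that vanishes on the diagonal and satisfies $\sum_yJ(x,y)=\sum_yJ(y,x)$ for all $x$. Equivalently, the generator with off-diagonal entries $Q(x,y)=J(x,y)/\pi(x)$ satisfies $\pi Q=0$. Put
\[
\cL_J(f):=\sum_{x,y}J(x,y)\,B(f(x),f(y)).
\]
A circulation satisfies $\sum_{x,y}J(x,y)(h(x)-h(y))=0$ for every $h$. Taking $h=f^2$ or $h=f$, we get
\begin{equation}\label{forms}
\cL_J(f)=\begin{cases}2\,\cE_Q(f,f)&\text{if }\Phi(u)=u^2,\\ \cE_Q(f,\log f)&\text{if }\Phi(u)=u\log u.\end{cases}
\end{equation}
Write $\pi_i:=\pi(\cdot\mid i\in X)$. Sums involving $\pi_i$ run over the indices with $p_i>0$.

\begin{lemma}[The covering couplings form a circulation]\label{lm:circ}
Let $\pi$ be $k$-homogeneous with the one-sided \textbf{SCP}. Then $J^\circ:=\sum_iJ_i$ is a circulation supported on swaps, and
\begin{equation}\label{toprate}
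\sum_{y\not\ni i}J^\circ(x,y)=(1-p_i)\,\pi(x)\qquad\qquad(x\in\Omega,\ i\in x).
\end{equation}
Moreover, for all $f\colon\Omega\to(0,\infty)$,
\begin{equation}\label{top}
\sum_ip_i\,B\big(\EE_{\pi_i}[f],\EE_\pi[f]\big)\ \le\ \cL_{J^\circ}(f).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{marginals}) and homogeneity, the outflow of $J^\circ$ at $x$ minus its inflow is
\[
\pi(x)\sum_i(x_i-p_i)=\pi(x)(k-k)=0.
\]
If $J_i(x,y)>0$, then $x$ and $y$ differ by a swap and $x\setminus y=\{i\}$. So only $J_i$ contributes to the sum in (\ref{toprate}), whose value is then given by (\ref{marginals}).

For (\ref{top}), an index with $p_i=1$ contributes zero to the left-hand side. If $0<p_i<1$, let $u$ and $v$ be the conditional means of $f$ given $X_i=1$ and $X_i=0$, so that $\EE_\pi[f]=p_iu+(1-p_i)v$. Convexity of $B(u,\cdot)$ and $B(u,u)=0$ give the first inequality below, and Jensen's inequality under $\kappa_i$ gives the second:
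\[
p_i\,B(u,\EE_\pi[f])\ \le\ p_i(1-p_i)\,B(u,v)\ \le\ \sum_{x,y}J_i(x,y)\,B(f(x),f(y)).
\]
It remains to sum over $i$.
\end{proof}

\subsection{Proof of Theorem \ref{th:MLSI}}

We show by induction on $k$ that there is a circulation $J$ supported on swaps such that
\begin{equation}\label{IH}
\sum_{y\not\ni\ell}J(x,y)\le\pi(x)\quad(x\in\Omega,\ \ell\in x),\qquad\text{and}\qquad\cR_\pi(f)\le\cL_J(f)
\end{equation}
for all $f>0$ and both choices of $\Phi$. By (\ref{forms}), the generator $Q(x,y)=J(x,y)/\pi(x)$ then has all the required properties.

For $k=0$, take $J=0$. Let $k\ge1$. Once the particle $i$ is ignored, $\pi_i$ is a $(k-1)$-homogeneous measure with the one-sided \textbf{SCP}. The induction hypothesis yields a circulation $J^{(i)}$ on $\{x\in\Omega\colon i\in x\}$ that satisfies (\ref{IH}) for $\pi_i$ and never moves $i$. Extend it by zero to $\Omega^2$, and define
\[
J\ :=\ \frac1k\Big(J^\circ+\sum_ip_i\,J^{(i)}\Big).
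\]
By Lemma \ref{lm:circ}, this is a circulation supported on swaps. Since $p_i\pi_i(x)=\pi(x)$ for $i\in x$, we have for every $\ell\in x$,
\[
\sum_{y\not\ni\ell}J(x,y)\ \le\ \frac1k\Big((1-p_\ell)\pi(x)+\sum_{i\in x\setminus\{\ell\}}p_i\pi_i(x)\Big)\ \le\ \pi(x).
\]
Finally, homogeneity gives $k\pi=\sum_ip_i\pi_i$. Using (\ref{pythagoras}) with $m=\EE_\pi[f]$, and then the induction hypothesis and (\ref{top}), we obtain
\begin{align*}
k\,\cR_\pi(f)=\sum_ip_i\,\EE_{\pi_i}[B(f,m)]&=\sum_ip_i\,\cR_{\pi_i}(f)+\sum_ip_i\,B(\EE_{\pi_i}[f],m)\\
&\le\sum_ip_i\,\cL_{J^{(i)}}(f)+\cL_{J^\circ}(f)\ =\ k\,\cL_J(f).
\end{align*}
This establishes (\ref{IH}).\qed

\begin{remark}[The hypothesis is strictly weaker]\label{rk:example}
Take $n=5$ and $k=2$. Give weight $3$ to the pairs $12$ and $34$, weight $5$ to the pairs containing $5$, and weight $1$ to the other four pairs. Given $X_5=0$, the variables $X_1,X_2$ are positively correlated, so the \textbf{SCP} fails. The weight matrix has the eigenvector $(1,1,-1,-1,0)$ with eigenvalue $1$, besides its Perron vector. It thus has two positive eigenvalues, and strong log-concavity fails too.

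The one-sided \textbf{SCP} holds. Only $I=\emptyset$ needs checking, and by symmetry only $i\in\{1,5\}$. From a random pair avoiding $i$, we must retain one element so that it has the law of the second particle under $\pi_i$. For $i=5$, choose uniformly. For $i=1$, retain $2$ from $23$ and $24$, choose uniformly from $34$, and retain $5$ from $25,35,45$ with probabilities $\frac15,\frac9{10},\frac9{10}$. The resulting law on $(2,3,4,5)$ is $\frac1{10}(3,1,1,5)$, as required.
\end{remark}

\subsection{Proof of Corollary \ref{co:exact}}

Let $r=\min(k,n-k)$. The lower bound follows from Theorem \ref{th:MLSI}, after exchanging zeros and ones if $k>n-k$.

For the upper bound, freeze $k-r$ coordinates at $1$ and $n-k-r$ coordinates at $0$, and group the remaining ones into $r$ pairs. Independently in each pair, place one particle, on the second site with probability $\varepsilon$ and on the first site otherwise. This measure is $k$-homogeneous and has the \textbf{SCP}. Let $H(x)$ count the occupied second sites; it changes by one under any swap within $\Omega$. Put $s=\log\frac1\varepsilon$, and let $f$ be proportional to $(s/\varepsilon)^{H}$, with $\EE_\pi[f]=1$. For small $\varepsilon$, every normalized local walk satisfies
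\[
\cE_Q(f,\log f)=\sum_{x\ne y}\pi(x)f(x)Q(x,y)\log\frac{f(x)}{f(y)}\ \le\ \log\frac s\varepsilon=s+\log s.
\]
Under $f\pi$, the second sites are occupied independently with probability $s/(s+1-\varepsilon)$, which tends to $1$ as $\varepsilon\to0$. Therefore $\ent_\pi(f)=(1+o(1))\,rs$, and $\sup_Q\alpha(Q)\le(1+o(1))/r$.\qed

\subsection{Revealing the coordinates one by one}\label{sec:reveal}

In the rest of the paper, $\pi$ has the \textbf{SCP} and need not be homogeneous. A \emph{conductance} is a symmetric function $c\colon\Omega^2\to[0,\infty)$ supported on $\{x\sim y\}$. It defines a reversible local walk $Q(x,y)=c(x,y)/\pi(x)$, whose jump rate at $x$ and Dirichlet form are
\[
r_c(x):=\frac1{\pi(x)}\sum_yc(x,y),\qquad\qquad\cD_c(f):=\frac12\sum_{x,y}c(x,y)\big(f(x)-f(y)\big)^2.
\]

Call $w\in\{0,1\}^{t-1}$, $1\le t\le n$, a \emph{branching prefix} if both $w1$ and $w0$ are prefixes of elements of $\Omega$. Let $\pi_{w1}$ and $\pi_{w0}$ be the corresponding conditional laws. The \textbf{SCP} provides a coupling $\kappa_w$ of $\pi_{w1}$ and $\pi_{w0}$ supported on $\{x\sim y\}$. Under it, $x$ and $y$ differ at $t$ and in at most one other coordinate. Set
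\[
\omega_w:=\pi(X_{<t}=w)\,\Var_\pi(X_t\mid X_{<t}=w).
\]
Orthogonality of martingale increments gives
\begin{equation}\label{martingale}
\Var_\pi(f)=\sum_w\omega_w\big(\EE_{\pi_{w1}}[f]-\EE_{\pi_{w0}}[f]\big)^2,
\end{equation}
where the sum runs over all branching prefixes. For $x\in\Omega$, define
\[
a_t(x):=\pi(X_t\ne x_t\mid X_{<t}=x_{<t}),\qquad A_t(x):=\sum_{s>t}a_s(x),\qquad d_t(x):=\EE_\pi\big[|X-x|\ \big|\ X_{\le t}=x_{\le t}\big].
\]
If $w=x_{<t}$ is not branching, then $a_t(x)=0$. If it is, then, as in (\ref{marginals}),
\begin{equation}\label{rowsum}
\omega_w\sum_y\big(\kappa_w(x,y)+\kappa_w(y,x)\big)=\pi(x)\,a_t(x).
\end{equation}
So $a_t(x)$ is the jump rate that step $t$ costs at $x$, and $A_t(x)$ is the cost of all later steps.

\begin{lemma}[Revealing $x$ brings the measure closer to $x$]\label{lm:closer}
For all $x\in\Omega$ and $0\le t\le n$, we have $d_t(x)\le d(x)$.
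\end{lemma}

\begin{proof}
Since $d_0=d$, it suffices to prove $d_t(x)\le d_{t-1}(x)$. There is equality unless $w=x_{<t}$ is branching. In that case, let $Y,Z$ be coupled by $\kappa_w$, labelled so that $Y_t=x_t\ne Z_t$. They differ in at most one other coordinate, so $|Y-x|\le|Z-x|$. Now $d_t(x)=\EE|Y-x|$, while $d_{t-1}(x)$ is a convex combination of $\EE|Y-x|$ and $\EE|Z-x|$.
\end{proof}

We write $\|\cdot\|$ for the norm of $L^2(\pi)$.

\begin{lemma}[Second moment of the total cost]\label{lm:moment}
We have $\|A_0\|\le3+8V(\pi)$.
\end{lemma}

\begin{proof}
Write $V=V(\pi)$. The function $d(x)=\sum_i(p_i+(1-2p_i)x_i)$ changes by at most $2$ under a flip or a swap. By (\ref{cov}), $|\Cov_\pi(d,X_i)|\le2p_i(1-p_i)$, so that
\[
\Var_\pi(d)=\sum_i(1-2p_i)\Cov_\pi(d,X_i)\le2V.
\]
As $\EE_\pi[d]=2V$, it follows that $\|d\|\le2V+\frac12$.

Let $\cF_t=\sigma(X_1,\dots,X_t)$. We have $\EE_\pi[a_s\mid\cF_{s-1}]=2\Var_\pi(X_s\mid\cF_{s-1})$. The variance of a Bernoulli variable is at most the probability of either of its values. Hence the law of total variance and Lemma \ref{lm:closer} give, pointwise on $\Omega$,
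\[
\EE_\pi[A_t\mid\cF_t]\ \le\ 2\sum_{s>t}\Var_\pi(X_s\mid\cF_t)\ \le\ 2d_t\ \le\ 2d.
\]
Since $a_t$ is $\cF_t$-measurable and lies in $[0,1]$,
\[
\|A_0\|^2=\sum_t\EE_\pi\big[a_t^2+2a_tA_t\big]\ \le\ \EE_\pi[A_0]+4\,\EE_\pi[A_0\,d]\ \le\ \|A_0\|\,(1+4\|d\|).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:diam}}

Take $\Phi(u)=u\log u$, and let $\Psi(u,v):=B(u,v)+B(v,u)=(u-v)\log\frac uv$, a jointly convex function. If a variable equals $u$ with probability $p$ and $v$ otherwise, and $m$ is its mean, then its entropy is
\[
pB(u,m)+(1-p)B(v,m)\ \le\ p(1-p)\Psi(u,v),
\]
by convexity of $B$ in its second argument. The chain rule for entropy and Jensen's inequality therefore give
\[
\ent_\pi(f)\ \le\ \sum_w\omega_w\Psi\big(\EE_{\pi_{w1}}[f],\EE_{\pi_{w0}}[f]\big)\ \le\ \sum_w\omega_w\sum_{x,y}\kappa_w(x,y)\Psi(f(x),f(y)).
\]
In other words, the walk with conductance $\sum_w\omega_w(\kappa_w(x,y)+\kappa_w(y,x))$ has $\alpha\ge1$. By (\ref{rowsum}), its jump rate at $x$ is $\sum_ta_t(x)$.

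Perform this construction for each of the $n!$ orderings of the coordinates, and let $c$ be the average of the resulting conductances. The bound $\alpha\ge1$ is preserved. In a uniform ordering, given the first $t-1$ indices, the next one is uniform among the $n-t+1$ remaining ones. The conditional mean of $a_t(x)$ is thus $d_{t-1}(x)/(n-t+1)$. It is also at most $1$. By Lemma \ref{lm:closer}, which holds for each ordering,
\[
r_c(x)\ \le\ \sum_{m=1}^n\min\Big(1,\frac Dm\Big)\ \le\ \int_0^n\min\Big(1,\frac Ds\Big)\,ds\ =\ D\log\frac{en}D.
\]
Dividing $c$ by the right-hand side completes the proof.\qed

\subsection{Two weighted inequalities}

For the variance, the logarithm above can be avoided. The idea is to slow down step $t$ at the states whose future cost $A_t$ is unusually large. These states are rare given the past, so the loss in the Cauchy--Schwarz inequality is bounded.

\begin{lemma}[Weighted Poincar\'e inequality]\label{lm:weighted}
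There is a conductance $c$ such that $\Var_\pi(f)\le\cD_c(f)$ for all $f\colon\Omega\to\R$, and $r_c(x)\le69\,(1+d(x))$ for all $x\in\Omega$.
\end{lemma}

\begin{proof}
Fix a branching prefix $w$ of length $t-1$. Let $z$ minimize $d$ among the elements of $\Omega$ that extend $w$, and put $M_w:=11(1+d(z))$. Under the one of $\pi_{w0},\pi_{w1}$ that charges $z$, the expected number of indices $s>t$ with $X_s\ne z_s$ is $d_t(z)\le d(z)$. Under the other one it is at most $d(z)+1$, because of the coupling $\kappa_w$. Both measures thus have total variance at most $1+d(z)$. Viewed on the last $n-t$ coordinates, they have the \textbf{SCP}, and their total cost function is $A_t$. Lemma \ref{lm:moment} yields
\[
\EE_{\pi_{w0}}[A_t^2]\le M_w^2\qquad\text{and}\qquad\EE_{\pi_{w1}}[A_t^2]\le M_w^2.
\]
Consequently, the weight
\[
W_w(x,y):=1+\frac{A_t(x)^2+A_t(y)^2}{M_w^2}
\]
has mean at most $3$ under $\kappa_w$. By the Cauchy--Schwarz inequality,
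\[
\big(\EE_{\pi_{w1}}[f]-\EE_{\pi_{w0}}[f]\big)^2\ \le\ 3\sum_{x,y}\frac{\kappa_w(x,y)}{W_w(x,y)}\big(f(x)-f(y)\big)^2.
\]
In view of (\ref{martingale}), we get $\Var_\pi(f)\le\cD_c(f)$ for the conductance
\[
c(x,y):=3\sum_w\omega_w\,\frac{\kappa_w(x,y)+\kappa_w(y,x)}{W_w(x,y)}.
\]

To bound its jump rate, fix $x\in\Omega$ and put $M:=11(1+d(x))$. Every branching prefix $w$ of $x$ has $M_w\le M$. With $h(s):=(1+s^2/M^2)^{-1}$, (\ref{rowsum}) therefore gives
\[
r_c(x)\le3\sum_ta_t(x)\,h(A_t(x)).
\]
The intervals $[A_t(x),A_{t-1}(x)]$ have disjoint interiors and lengths $a_t(x)\le1$. On the $t$-th one, $h(A_t(x))\le h((s-1)_+)$, since $h$ is decreasing on $[0,\infty)$. Hence
\[
r_c(x)\ \le\ 3\int_0^\infty h((s-1)_+)\,ds\ \le\ 3(1+2M)\ \le\ 69\,(1+d(x)).\qedhere
\]
\end{proof}

The rate $1+d(x)$ is of order $1+V(\pi)$ on average, but not everywhere. The next lemma will allow us to slow the walk down where $d$ is large. Let $x^\star\in\{0,1\}^n$ be obtained by rounding each $p_i$ to a nearest integer, and set
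\[
N(x):=|x-x^\star|,\qquad\qquad\mu:=\EE_\pi[N]=\sum_i\min(p_i,1-p_i)\le2V(\pi).
\]
By the triangle inequality, $d\le N+\mu$.

\begin{lemma}[Hardy inequality]\label{lm:hardy}
The conductance $b(x,y):=\sum_i(J_i(x,y)+J_i(y,x))$ satisfies $r_b=d$ and, for all $u\colon\Omega\to\R$,
\[
\EE_\pi[Nu^2]\ \le\ 3\mu\|u\|^2+2\,\cD_b(u).
\]
\end{lemma}

\begin{proof}
The identity $r_b=d$ follows from (\ref{marginals}). The function $N$ is affine with coefficients $\pm1$. Using (\ref{cov}) with $h=u^2$, and then $|s^2-t^2|\le(s-t)^2+\frac12(s^2+t^2)$, we find
\[
\EE_\pi\big[(N-\mu)u^2\big]\ \le\ \frac12\sum_{x,y}b(x,y)\,\big|u(x)^2-u(y)^2\big|\ \le\ \cD_b(u)+\frac12\,\EE_\pi[d\,u^2].
\]
Insert $d\le N+\mu$ and rearrange.
\end{proof}

\subsection{Proof of Theorem \ref{th:PI}}

We begin with the upper bound. Let $Q$ be a normalized local walk for $\pi$. By (\ref{forms}),
\[
\lambda(Q)V(\pi)\ \le\ \sum_i\cE_Q(X_i,X_i)=\frac12\sum_{x\ne y}\pi(x)Q(x,y)\,|x-y|\ \le\ 1.
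\]
Also, (\ref{forms}), stationarity and $(s-t)^2\le2s^2+2t^2$ give $\cE_Q(f,f)\le2\|f\|^2$, whence $\lambda(Q)\le2$. Adding the two bounds yields $\lambda(Q)(1+V(\pi))\le3$.

For the lower bound, let $c$ and $b$ be given by Lemmas \ref{lm:weighted} and \ref{lm:hardy}, and define
\[
L:=560+12\mu,\qquad\psi(x):=\sqrt{\frac L{L+N(x)}},\qquad\gamma:=c+b,\qquad\widetilde\gamma(x,y):=\gamma(x,y)\min\big(\psi(x),\psi(y)\big)^2.
\]
Since $1+d\le L+N$, we have
\begin{equation}\label{rates}
r_\gamma\le70\,(L+N),\qquad\text{and hence}\qquad r_{\widetilde\gamma}\le70L.
\end{equation}
We claim that $\Var_\pi(g)\le8\,\cD_{\widetilde\gamma}(g)$ for all $g\colon\Omega\to\R$. We may assume $\EE_\pi[g]=0$. Put $u:=\psi g$.

Consider a pair $x\sim y$, labelled so that $N(y)\le N(x)\le N(y)+2$. The mean value theorem gives $0\le\psi(y)-\psi(x)\le\sqrt L\,(L+N(y))^{-3/2}$. From
\[
u(x)-u(y)=\psi(x)\big(g(x)-g(y)\big)+g(y)\big(\psi(x)-\psi(y)\big),
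\]
we deduce that
\[
\big(u(x)-u(y)\big)^2\ \le\ 2\psi(x)^2\big(g(x)-g(y)\big)^2+\frac{2L\,g(y)^2}{(L+N(y))^3}.
\]
Multiply by $\gamma(x,y)$ and sum over unordered pairs. By (\ref{rates}),
\begin{equation}\label{multiplier}
\cD_\gamma(u)\ \le\ 2\,\cD_{\widetilde\gamma}(g)+2\,\EE_\pi\Big[\frac{L\,r_\gamma\,g^2}{(L+N)^3}\Big]\ \le\ 2\,\cD_{\widetilde\gamma}(g)+\frac{140}L\|g\|^2.
\end{equation}
Next, $(1-\psi)^2\le1-\psi^2=N\psi^2/L$ and $\|u\|\le\|g\|$. Lemma \ref{lm:hardy} thus gives
\[
\|g-u\|^2\ \le\ \frac{\EE_\pi[Nu^2]}L\ \le\ \frac{3\mu}L\|g\|^2+\frac2L\,\cD_b(u).
\]
We combine this with Lemma \ref{lm:weighted} and $L\ge2$, and then use (\ref{multiplier}):
\[
\|g\|^2=\Var_\pi(g)\ \le\ 2\Var_\pi(u)+2\|g-u\|^2\ \le\ 2\,\cD_\gamma(u)+\frac{6\mu}L\|g\|^2\ \le\ 4\,\cD_{\widetilde\gamma}(g)+\frac{280+6\mu}L\|g\|^2.
\]
The last coefficient equals $\frac12$, which proves the claim.

By (\ref{rates}), the reversible local walk $Q$ with conductance $\widetilde\gamma/(70L)$ is normalized, and
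\[
\lambda(Q)\ \ge\ \frac1{560L}\ \ge\ \frac1{560\,(560+24V(\pi))}\ \ge\ \frac{10^{-6}}{1+V(\pi)}.
\]
This completes the proof.\qed

\end{document}
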